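\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,geometry}

\newcommand{\CC}{\mathcal{C}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The proportional veto principle implies the no-show paradox}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moulin proved that with four or more candidates, a voting rule that respects Condorcet's principle must sometimes punish a voter for turning up. The proportional veto principle, which lets every coalition strike out its share of the candidates, is a leading alternative for those who wish to protect minorities. We show that it has the same defect, at the same threshold: a rule can select from the proportional veto core and satisfy participation if and only if there are at most three candidates. We then determine how much veto power can be kept. With $m$ candidates, if a single-valued rule satisfies participation, weakens the veto of small coalitions by a factor $\alpha$, and weakens that of large coalitions by a factor $\beta$, then $\alpha\beta\geq m/32$. Scoring rules attain this trade-off up to a constant, and the best factor for all coalitions at once is $\Theta(\sqrt m)$. Allowing ties or lotteries still leaves a polynomial loss. Finally, we show that a weak form of participation, voter adaptability, is compatible with the core, which answers a question of Ianovski and Kondratev.
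\end{abstract}

\section{Introduction}

A club must choose one of three venues. Any group of more than a third of those present may veto a venue, and a majority vote decides among the venues that remain. The ballots are:
\begin{itemize}
\item 20 members rank $a\succ b\succ c$.
\item 11 members rank $b\succ c\succ a$.
\end{itemize}
The first group vetoes $c$, the second vetoes $a$, and $b$ is chosen. Now two latecomers arrive, both ranking $b\succ a\succ c$. Eleven members are no longer more than a third, so $a$ survives and beats $b$ by 20 votes to 13. The latecomers would have had their favourite venue by staying at home.

This is the \emph{no-show paradox} of \citet{FB83}, and a rule that avoids it is said to satisfy \emph{participation}. One might blame the majority vote at the end, since \citet{M88} showed that Condorcet's principle is incompatible with participation once there are four candidates. We ask whether the vetoes are themselves to blame.

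Voting by veto goes back to \citet{Mu78}. \citet{M81} gave each coalition a veto proportional to its size, and proved that some candidate always survives. The set of such candidates is the \emph{proportional veto core}. \citet{IK23} showed how to compute it in polynomial time and began the axiomatic study of rules that select from it (see also \citealp{KI24}). The core has since been connected to metric distortion \citep{KK23,P23}, applied to federated learning and to finding common ground \citep{CM24,CG26}, and extended to committees \citep{AGL26}.

Participation has been a sore point. \citet{IK23} examine several families of rules that select from the core, and find paradoxes like the one above throughout. They leave open whether any such rule satisfies even \emph{voter adaptability}: a unique winner should remain so when one more voter ranks it first.

Known impossibility theorems do not settle the matter, because they concern majorities. \citet{H88} extended Moulin's theorem to supermajorities, but the obstruction disappears at the quota $(m-1)/m$, which is the quota that the veto core imposes. Indeed, each end of the veto principle is harmless by itself. The Borda rule never elects a candidate who loses a pairwise contest by more than this quota, and antiplurality never elects a candidate ranked last by more than $1/m$ of the voters. Both rules satisfy participation. We shall see that no rule satisfying participation can come close to doing both.

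\subsection{Our contribution}

We prove that the veto core is compatible with participation exactly when $m\leq3$ (Theorem~\ref{thm:exact}). Our main result is a tight quantitative form of this conflict. For every single-valued rule satisfying participation, the factors by which it weakens the vetoes of small and of large coalitions multiply to at least $m/32$ (Theorem~\ref{thm:main}). Scoring rules match this bound up to a constant (Proposition~\ref{prop:tradeoff}), and the best approximation of the core is $\Theta(\sqrt m)$ (Theorem~\ref{thm:sqrt}). The lower bounds assume neither anonymity nor neutrality.

For rules with ties or lotteries we obtain a lower bound of order $m^{1/3}$ (Theorem~\ref{thm:ties}), which we do not know to be tight. It follows that the additive $\epsilon$-core is out of reach for a fixed $\epsilon>0$ (Corollary~\ref{cor:eps}). Lastly, we give a rule that selects from the core and satisfies voter adaptability (Proposition~\ref{prop:adapt}).

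The method of following a winner while voters are added and removed is due to \citet{M88}. The veto power of particular rules was measured by \citet{KN20}, and \citet{KK25} trade minority protection against metric distortion. Our bounds range over all rules satisfying participation.

\section{Preliminaries}

Fix a set $\CC$ of $m\geq 2$ candidates. A \emph{type} is a linear order on $\CC$, written from best to worst. A \emph{bottom set} of a type is a final segment of it. A \emph{profile} assigns types to a finite non-empty set of voters, drawn from an infinite population. We write $n$ for the number of voters in the profile at hand. A \emph{voting rule} $\varphi$ maps each profile to a non-empty set of winners, and is \emph{resolute} if there is always exactly one.

\begin{definition}[\citealp{M81}]
A coalition $T$ \emph{blocks} a candidate $c$ if there is a set of candidates $B$ such that every voter in $T$ prefers every member of $B$ to $c$, and
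\begin{equation}\label{eq:block}
\frac{|T|}{n}+\frac{|B|}{m}>1.
\end{equation}
The \emph{veto core} is the set of unblocked candidates. A rule is \emph{core-consistent} if all its winners lie in the veto core.
\end{definition}

\begin{theorem}[\citealp{M81}]\label{thm:nonempty}
Every profile has a non-empty veto core.
\end{theorem}

\begin{definition}
A rule $\varphi$ satisfies \emph{participation} if the following holds whenever $P'$ is obtained from $P$ by adding one voter. That voter likes her best member of $\varphi(P')$ at least as much as her best member of $\varphi(P)$, and likes her worst member of $\varphi(P')$ at least as much as her worst member of $\varphi(P)$.
\end{definition}

For resolute rules this is Moulin's axiom. For other rules it combines optimistic and pessimistic participation \citep{JPG09,BGP17}. It also covers lotteries: if voting always yields a lottery that stochastically dominates the result of abstaining, then the supports of the lotteries satisfy participation. We need only two consequences, each obtained by applying the definition to one voter at a time.

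\begin{lemma}\label{lem:moves}
Let $\varphi$ satisfy participation.
\begin{enumerate}
\item If $c$ is a winner and we add voters who rank $c$ first, then $c$ is still a winner.
\item If $D$ contains a winner and we remove voters for whom $D$ is a bottom set, then $D$ still contains a winner.
\end{enumerate}
\end{lemma}

In the lower bounds we treat profiles as multisets of types. This does not require anonymity. Reserve a separate infinite list of voters for each type, and realise $k$ copies of a type by the first $k$ voters on its list. Adding or removing a copy is then adding or removing a single voter.

Omitted proofs are in Appendix~\ref{app}.

\section{Abstaining from the core}

The impossibility uses only the two extreme cases of (\ref{eq:block}). A candidate is blocked if more than $n/m$ voters rank it last, or if fewer than $n/m$ voters prefer it to some particular rival.

\begin{theorem}\label{thm:exact}
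A core-consistent rule satisfying participation exists if and only if $m\leq3$. For $m\leq 3$ it can be chosen to be resolute and anonymous, or anonymous and neutral.
\end{theorem}
\begin{proof}
The rule for $m\leq3$ is given in Appendix~\ref{app}. Let $m\geq4$, write $\CC=\{a,b,c\}\cup D$ with $|D|=m-3$, and put $k=3m-6$. Consider the following four groups of voters. Any comparison not specified is arbitrary.
\begin{enumerate}
\item $k$ voters rank $a$ last.
\item $k-1$ voters rank $a$ first and $b$ last.
\item For each $d\in D$, $k$ voters rank $a\succ c\succ b\succ D$, with $d$ last.
\item For each $d\in D$, $k+2$ voters rank $b\succ a\succ c\succ D$, with $d$ last.
\end{enumerate}
The number of voters is $n=2k-1+(m-3)(2k+2)$, which is 25 when $m=4$. Each $d\in D$ is ranked last by $2k+2>n/m$ voters, so it is blocked. Only the first group prefers $c$ to $a$, and $n-mk=(m-4)k+2m-7>0$, so $c$ is blocked. Hence a core-consistent rule elects $a$ or $b$. Suppose it satisfies participation.

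If $b$ is a winner, remove the third group. By Lemma~\ref{lem:moves}, $\{b\}\cup D$ contains a winner. But $m(k-1)-1$ voters remain, and each member of $\{b\}\cup D$ is ranked last by at least $k-1$ of them. All these candidates are blocked, a contradiction.

If $a$ is a winner, add $k$ voters who rank $a$ first and $c$ last, and then remove the fourth group. By Lemma~\ref{lem:moves}, some candidate other than $b$ is a winner. But there are now $mk-1$ voters, and each candidate other than $b$ is ranked last by $k$ of them. Again all are blocked.
\end{proof}

\section{Approximating the core}

The margins in this proof are thin, so one might hope that a small concession would restore participation. We measure concessions separately for small and large coalitions.

\begin{definition}
Let $\alpha,\beta\geq1$. A rule has \emph{minority slack} $\alpha$ if it never elects a candidate ranked last by more than $\alpha n/m$ voters.

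A voter \emph{defends} $c$ against a set $B\subseteq\CC\setminus\{c\}$ if she prefers $c$ to at least one member of $B$. A rule has \emph{majority slack} $\beta$ if it never elects a candidate who, for some $B$, has fewer than $|B|n/(\beta m)$ defenders against $B$.
\end{definition}

A core-consistent rule has $\alpha=\beta=1$. Antiplurality has minority slack 1, and the Borda rule has majority slack 2. A rule with any majority slack never elects a Pareto-dominated candidate.

We can also weaken every coalition in the same way, by giving it the veto power it would have if each voter outside it were counted $K$ times.

\begin{definition}
Let $K\geq 1$. The \emph{$K$-core} is defined like the veto core, with (\ref{eq:block}) replaced by
\[
|T|\,|B|>K\,(n-|T|)\,(m-|B|).
\]
\end{definition}

The 1-core is the veto core. The inequality says that the share of voters outside $T$ is less than $|B|/(|B|+K(m-|B|))$. This threshold is at least $|B|/(Km)$, and for $|B|=m-1$ it is at least $1-K/m$. Hence a rule that selects from the $K$-core has minority slack $K$ and majority slack $K$.

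\subsection{A cycle of elections}

The plan is to merge many small elections into one large election. In each small election one candidate is vetoed by a minority. In the large election these minorities are so diluted that they can be outvoted. We then show that, whoever wins the large election, participation carries us back to one of the small elections with the wrong winner.

Let $m\geq5$ and $L=\lfloor(m+3)/4\rfloor$, so that $L\geq2$, $L\geq m/4$, and $4L-3\leq m$. A \emph{labelling} assigns to the candidates, bijectively, the names
\[
a_1,\dots,a_L,\qquad u_1,\dots,u_L,
\]
the places in a list $Z$ of length $2L-3$, and the places in a list $R$ of the remaining candidates, which may be empty. Indices are taken modulo $L$. For each $i$ define two lists of length $2L-2$,
\[
A_i=(u_{i-1},a_{i-1},u_{i-2},a_{i-2},\dots,u_{i+1},a_{i+1}),\qquad B_i=(u_i,Z),
\]
and three types,
\[
\pi_i=a_i\,A_i\,B_i\,R,\qquad
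\rho_i=a_i\,B_i\,A_i\,R,\qquad
\tau_i=u_i\,A_i\,Z\,R\,a_i.
\]
Given positive integers $w,t,s$, let $F_i$ be the profile with $w$ voters of type $\pi_i$, $t$ of type $\tau_i$, and $s$ of type $\rho_i$. We write $N=w+t$.

\begin{example}
With $m=9$ we have $L=3$ and $R$ is empty. The types in $F_3$ are:
\begin{itemize}
\item $\pi_3$: $a_3\succ u_2\succ a_2\succ u_1\succ a_1\succ u_3\succ z_1\succ z_2\succ z_3$.
\item $\rho_3$: $a_3\succ u_3\succ z_1\succ z_2\succ z_3\succ u_2\succ a_2\succ u_1\succ a_1$.
\item $\tau_3$: $u_3\succ u_2\succ a_2\succ u_1\succ a_1\succ z_1\succ z_2\succ z_3\succ a_3$.
\end{itemize}
\end{example}

In $F_i$, candidate $u_{i-1}$ Pareto-dominates the rest of $A_i$, and $u_i$ Pareto-dominates $Z$ and $R$. Thus a rule with minority slack $\alpha$ and any majority slack satisfies
\begin{equation}\label{eq:duel}
\varphi(F_i)\subseteq\{u_{i-1},u_i\}\quad\text{whenever}\quad t>\alpha(N+s)/m.
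\end{equation}
The next lemma shows that $u_i$ cannot win too many of these duels.

\begin{lemma}\label{lem:cycle}
Let $\varphi$ satisfy participation and have majority slack $\beta$. Fix a labelling and a non-empty set $G$ of $g$ indices. If $s\geq w$ and
\begin{equation}\label{eq:small}
2t<\frac{gN}{\beta m},
\end{equation}
then $\varphi(F_i)\neq\{u_i\}$ for some $i\in G$.
\end{lemma}
\begin{proof}
Let \emph{group $i$} consist of $w$ voters of type $\pi_i$ and $t$ of type $\tau_i$. Let $P$ be the union of the groups with $i\in G$. It has $gN$ voters.

We first find the possible winners of $P$. The members of $Z$ and $R$ are Pareto-dominated by $u_1$. If $j\notin G$, then $a_j$ is Pareto-dominated by $u_j$. For every $j$, the only voters who can prefer $u_j$ to $a_{j+1}$ are those of types $\tau_j$ and $\tau_{j+1}$. There are at most $2t$ of them, so by (\ref{eq:small}) $u_j$ does not win. Hence some $a_i$ with $i\in G$ is a winner. The construction is invariant under cyclic shifts of the indices, so we may assume that $i=L$.

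Add $s$ voters of type $\rho_L$. They rank $a_L$ first, so $a_L$ is still a winner. It remains to remove all groups other than group $L$. Write $G=\{j_1<\dots<j_g=L\}$, and for $0\leq j<L$ put
\[
D_j=\{a_{j+1},u_{j+1},\dots,a_{L-1},u_{L-1},a_L\}.
\]
These sets grow as $j$ falls, and none contains $u_L$. We remove group $j_h$ for $h=g-1,\dots,1$ in turn. We maintain the invariant that, just before group $j$ is removed, $D_j\cup Z\cup R$ contains a winner. This holds at the start because $a_L$ belongs to every $D_j$.

Let $j=j_h$. First remove the voters of type $\pi_j$. For them $D_j\cup\{u_j\}\cup Z\cup R$ is a bottom set, so it still contains a winner.

We claim that $u_j$ is not a winner at this point. The voters present are the groups $j_1,\dots,j_{h-1}$ and $L$, the $t$ voters of type $\tau_j$, and the $s\geq w$ voters of type $\rho_L$. They number at least $(h+1)N$. All except those of types $\tau_j$ and $\tau_L$ rank the whole of $D_j$ above $u_j$, so $u_j$ has at most $2t$ defenders against $D_j$. Moreover $|D_j|\geq L-j\geq g-h$, and $(g-h)(h+1)=g+h(g-h-1)\geq g$. Therefore
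\[
2t<\frac{gN}{\beta m}\leq\frac{|D_j|\,(h+1)N}{\beta m},
\]
and majority slack excludes $u_j$. So $D_j\cup Z\cup R$ contains a winner.

Now remove the voters of type $\tau_j$. For them $D_j\cup Z\cup R\cup\{a_j\}$ is a bottom set, so it still contains a winner. This set lies in $D_{j-1}\cup Z\cup R$, and the invariant is preserved.

At the end the profile is $F_L$, and it has a winner in $D_0\cup Z\cup R$. That winner is not $u_L$.
\end{proof}

\subsection{The price of participation}

To reach a contradiction we must make $u_i$ win $F_i$ for many $i$. We could force this by adding a great many voters of type $\rho_i$, but they would dilute the veto against $a_i$. Instead we take $s=w$ and use symmetry: whatever the rule, $u_i$ wins under at least half of the labellings.

\begin{lemma}\label{lem:mirror}
Let $\varphi$ be resolute, satisfy participation, and have minority slack $\alpha$ and some majority slack. Suppose $s=w$ and $t>2\alpha N/m$. Then there is a labelling under which $\varphi(F_i)=\{u_i\}$ for at least $L/2$ indices $i$.
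\end{lemma}
\begin{proof}
Since $N+s<2N$, (\ref{eq:duel}) applies under every labelling. Fix $i$. Pair each labelling $\sigma$ with the labelling $\sigma'$ obtained by exchanging the lists $A_i$ and $B_i$, entry by entry. Let $F$ and $F'$ be the profile $F_i$ under $\sigma$ and $\sigma'$. Let $p$ and $q$ be the candidates that $\sigma$ names $u_{i-1}$ and $u_i$. Under $\sigma'$ their names are reversed. By (\ref{eq:duel}), both $F$ and $F'$ are won by $p$ or $q$.

The exchange swaps the types $\pi_i$ and $\rho_i$, which occur equally often. So $F'$ differs from $F$ only in that $t$ voters of a type $\tau$, which ranks $q$ first, are replaced by $t$ voters of a type $\tau'$, which ranks $p$ first.

Suppose $p$ wins $F$. Add the voters of type $\tau'$, and $p$ still wins. Then remove the voters of type $\tau$. For them $\CC\setminus\{q\}$ is a bottom set, so the winner is not $q$. The resulting profile is $F'$, which is therefore won by $p$.

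Thus $q$ wins $F$ or $p$ wins $F'$. In either case the candidate named $u_i$ wins $F_i$ under one labelling of the pair. Under a uniformly random labelling, $u_i$ therefore wins $F_i$ with probability at least $1/2$. Summing over $i$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:main}
If a resolute rule satisfies participation and has minority slack $\alpha$ and majority slack $\beta$, then
\[
\alpha\beta\geq\frac m{32}.
\]
\end{theorem}
\begin{proof}
Suppose $\alpha\beta<m/32$, so in particular $m>32$. Choose positive integers $t$ and $N$ with
\[
\frac{2\alpha}{m}<\frac tN<\frac1{16\beta},
\]
and let $s=w=N-t$. By Lemma~\ref{lem:mirror}, there is a labelling and a set $G$ of $g\geq L/2\geq m/8$ indices such that $\varphi(F_i)=\{u_i\}$ for all $i\in G$. But $2t<N/(8\beta)\leq gN/(\beta m)$, which contradicts Lemma~\ref{lem:cycle}.
\end{proof}

The two ends of this trade-off are worth spelling out. If large coalitions keep their veto up to a constant factor $\beta$, then no share of the voters below $1/(32\beta)$ can be promised a veto of even one candidate, however many candidates there are. If small coalitions keep their veto up to a constant factor, then large coalitions lose a factor linear in $m$.

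\subsection{Scoring rules}

A \emph{scoring rule} charges each candidate a penalty for each ballot, larger for lower places, and elects a candidate with the least total. We break ties by a fixed order of the candidates. Such a rule is resolute and anonymous. It satisfies participation, since a new voter never charges the current winner more than a candidate she ranks below it. These simple rules are optimal up to a constant.

\begin{proposition}\label{prop:tradeoff}
For every $\alpha$ with $2\leq\alpha\leq m$, some scoring rule has minority slack $\alpha$ and majority slack $\beta=2+m/\alpha$. In particular, $\alpha\beta\leq3m$.
\end{proposition}
\begin{proof}
Charge $r-1$ for the $r$th place, and a further $M=m^2/\alpha$ for last place. The total penalty of the winner $c$ is at most the average total over any set of candidates.

Suppose $\ell$ voters rank $c$ last. Comparison with the average over $\CC$ gives $\ell M\leq n(m/2+M/m)$. Hence $\ell\leq(\alpha/2+1)n/m\leq\alpha n/m$.

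Suppose $c$ has $d$ defenders against a set $B$ of size $k\geq1$. A voter who is not a defender charges $c$ at least $(k+1)/2$ more than the average over $B$. A defender charges $c$ at most $m-(k+1)/2+M/k$ less than this average. So $(n-d)(k+1)/2\leq d\,(m-(k+1)/2+M/k)$, which gives
\[
d\geq\frac{nk(k+1)}{2mk+2M}\geq\frac{nk}{2m+M}=\frac{kn}{\beta m}.\qedhere
\]
\end{proof}

The same calculation with $M=0$ gives the Borda rule majority slack 2. To protect coalitions of every size at once, we spread the extra penalty over the lower places.

\begin{proposition}\label{prop:harmonic}
The scoring rule that charges $m-p+m^{3/2}/p$ for the $p$th place from the bottom selects from the $5\sqrt m$-core.
\end{proposition}

Together with Theorem~\ref{thm:main} for $\alpha=\beta=K$, this determines how well the core can be approximated.

\begin{theorem}\label{thm:sqrt}
A resolute rule that satisfies participation and selects from the $K$-core exists if $K\geq5\sqrt m$, and does not exist if $K<\sqrt{m/32}$.
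\end{theorem}

\subsection{Ties and lotteries}

Resoluteness was used only in Lemma~\ref{lem:mirror}, where a rule with ties might elect both duellists. Without it we can still force the duels by weight of numbers, at a further cost.

\begin{theorem}\label{thm:ties}
If any voting rule satisfies participation and has minority slack $\alpha$ and majority slack $\beta$, then $\alpha\beta^2\geq m/40$. In particular, it cannot select from the $K$-core for $K<(m/40)^{1/3}$.
\end{theorem}
\begin{proof}
Suppose $\alpha\beta^2<m/40$. Let $h=\lfloor4\beta\rfloor+1$, so that $4\beta<h\leq5\beta$. Choose positive integers $t$ and $N$ with $\alpha h/m<t/N<1/(8\beta)$. Put $w=N-t$ and $s=(h-1)N$, and fix any labelling.

Each $F_i$ has $hN$ voters, so (\ref{eq:duel}) applies. The voters of type $\rho_i$ rank all of $B_i$ above $u_{i-1}$, so $u_{i-1}$ has at most $N$ defenders against $B_i$. Since $|B_i|=2L-2\geq m/4$ and $h>4\beta$, we have $N<|B_i|hN/(\beta m)$. Hence $u_{i-1}$ loses, and $\varphi(F_i)=\{u_i\}$ for every $i$. But $2t<N/(4\beta)\leq LN/(\beta m)$, which contradicts Lemma~\ref{lem:cycle} with $g=L$.
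\end{proof}

The \emph{$\epsilon$-core} of \citet{CG26}, for the uniform distribution on candidates, is obtained by replacing the right side of (\ref{eq:block}) with $1+\epsilon$.

\begin{corollary}\label{cor:eps}
For $m\geq800$ and $\epsilon=1/800$, no rule that selects from the $\epsilon$-core satisfies participation.
\end{corollary}
\begin{proof}
Split $\CC$ into 80 blocks, each containing between $9m/800$ and $11m/800$ candidates. Consider only voters who rank each block consecutively, in a fixed internal order, and say that a block wins if it contains a winner. A rule as in the statement induces a rule on the 80 blocks that satisfies participation.

If more than $\frac54\cdot\frac n{80}$ voters rank a block last, then its members are outside the $\epsilon$-core, since $12.5/800>11/800+\epsilon$. The same is true if a block has fewer than $\frac45\cdot\frac{kn}{80}$ defenders against $k$ other blocks, since $9k/800-8k/800\geq\epsilon$. So the induced rule has $\alpha=\beta=5/4$. As $(5/4)^3<80/40$, this contradicts Theorem~\ref{thm:ties}.
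\end{proof}

\begin{problem}
Can a rule with ties or lotteries satisfy participation and select from the $K$-core with $K=o(\sqrt m)$?
\end{problem}

Our arguments treat all candidates as equally hard to veto. They do not cover the variant of the core in which candidates are weighted by their first places, whose members have optimal metric distortion \citep{KK23}.

\begin{problem}
Can a resolute rule with constant metric distortion satisfy participation?
\end{problem}

\section{Weakening participation}

A rule satisfies \emph{voter adaptability} \citep{R78} if a unique winner remains the unique winner when we add a voter who ranks it first. It satisfies \emph{positive involvement} if it has the first property in Lemma~\ref{lem:moves}. Unlike full participation, both are compatible with the core. The rule we use is a veto analogue of the minimax rule of \citet{S69}.

\begin{definition}
Let $T(c,B)$ be the set of voters who prefer every member of $B$ to $c$. \emph{Minimax veto} elects the candidates $c$ that minimise
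\[
\mu(c)=\max_{\emptyset\neq B\subseteq\CC\setminus\{c\}}\frac{|T(c,B)|}{m-|B|}.
\]
\end{definition}

\begin{proposition}\label{prop:adapt}
Minimax veto is anonymous, neutral, core-consistent, and computable in polynomial time. It satisfies voter adaptability and positive involvement.
\end{proposition}
\begin{proof}
Anonymity and neutrality are clear. By (\ref{eq:block}), $c$ is in the veto core exactly when $\mu(c)\leq n/m$. By Theorem~\ref{thm:nonempty} some candidate satisfies this, and so every minimiser does.

A new voter who ranks $c$ first belongs to no $T(c,B)$. She leaves $\mu(c)$ unchanged and cannot lower $\mu(d)$ for any $d$. This gives both axioms.

To test whether $\mu(c)\leq\lambda$, we adapt the flow construction of \citet{IK23}. For each $b\neq c$, give one unit of supply to every voter who prefers $b$ to $c$. Let her send it to $c$ or to any candidate she ranks below $c$, and let each candidate absorb at most $\lambda$. By the max-flow min-cut theorem, all the supply can be absorbed exactly when $|T(c,B)|\leq\lambda(m-|B|)$ for every $B\subseteq\CC\setminus\{c\}$ containing $b$. Since $\mu(c)$ is a fraction with numerator at most $n$ and denominator at most $m$, polynomially many tests determine it.
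\end{proof}

\appendix
\section{Omitted proofs}\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:exact} for $m\leq3$]
For two candidates, majority rule suffices. Let $m=3$. Write $\ell(c)$ for the number of voters who rank $c$ last, and $n_{xyz}$ for the number of type $xyz$. If $d$ and $e$ are the candidates other than $c$, put
\[
H(c)=\ell(c)+\max\{0,\ n_{dce}-n/3,\ n_{ecd}-n/3\}.
\]
Up to an affine change, this is the critical $\epsilon$ of \citet{CG26}, allowed to take negative values. We elect the minimisers of $H$, or the first of them in a fixed order.

Candidate $c$ is blocked exactly when $\ell(c)>n/3$, or $\ell(c)+n_{dce}>2n/3$, or $\ell(c)+n_{ecd}>2n/3$. That is, $c$ is blocked exactly when $H(c)>n/3$. By Theorem~\ref{thm:nonempty}, the rule is core-consistent.

Add a voter of type $xyz$. We claim that if $c$ was a minimiser and the new voter prefers $c$ to $d$, then $H(d)-H(c)$ does not decrease. The value $H(z)$ rises by at least $2/3$, $H(y)$ rises by at most $2/3$, and $H(x)$ does not rise. This proves the claim for $d=z$. In the remaining case $c=x$ and $d=y$. Since $x$ was in the core, we had $n_{zyx}\leq\ell(x)\leq n/3$. So $H(y)$ was equal to $\ell(y)+\max\{0,n_{xyz}-n/3\}$, and it does not fall. This proves the claim.

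Under fixed tie-breaking, the claim shows that no candidate the new voter ranks below the old winner can overtake it. Without tie-breaking, apply the claim to her worst old winner: every candidate below it still loses. Then apply it to her best old winner: if a candidate below it wins, then it wins too. In both cases participation holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:harmonic}]
Let $c$ win, and let every voter in $T$ prefer all of $B$ to $c$. Put $k=|B|$, $a=m-k$, $M=m^{3/2}$, and $H_k=1+\frac12+\dots+\frac1k$. We may assume $k\geq1$.

A voter in $T$ puts $c$ in some place $p\leq a$ from the bottom. She charges $B$ the most when it fills places $p+1,\dots,p+k$. So her charge to $c$ exceeds her average charge to $B$ by at least
\[
\frac1k\sum_{j=1}^k\left(j+\frac{Mj}{p(p+j)}\right)\geq\frac{k+1}2\left(1+\frac{M}{am}\right)=\frac{(k+1)(a+\sqrt m)}{2a}.
\]
Any other voter charges $B$ at most $m+MH_k/k$ on average, and charges $c$ a non-negative amount. The total for $c$ is at most the average total over $B$, so
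\[
|T|\,k\leq(n-|T|)\,a\cdot\frac{2mk+2MH_k}{(k+1)(a+\sqrt m)}.
\]
We bound the two parts of the last fraction. The part with numerator $2mk$ is at most $2\sqrt m$. For the other, we use $m\leq(k+1)+(a+\sqrt m)$, $H_k\leq1+\ln m\leq a+\sqrt m$, and $H_k\leq(k+1)/2$ to get
\[
\frac{2MH_k}{(k+1)(a+\sqrt m)}\leq2\sqrt m\left(\frac{H_k}{a+\sqrt m}+\frac{H_k}{k+1}\right)\leq3\sqrt m.
\]
Hence $|T|\,|B|\leq5\sqrt m\,(n-|T|)(m-|B|)$, and $c$ is in the $5\sqrt m$-core.
\end{proof}

\end{document}
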